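\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SBV}{\operatorname{SBV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HH}{\mathcal{H}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Monotonicity for stationary points of the Mumford-Shah functional]{A monotonicity formula and the sharp energy density bound for stationary points of the Mumford-Shah functional in 2d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a monotonicity formula with optimal truncation threshold for all stationary points of the planar Mumford-Shah functional. It implies that the optimal energy density bound, obtained by Fischer for minimizers, holds without minimality, with equality only for the flat interface and the crack-tip. The new ingredient is the anisotropy of the mean stress, which solves an exact differential equation in the radius. For minimizers, we replace the truncation in Fischer's formula by a bounded plateau, and we show that the jump set has length at least $0.243\,r$ in every disk of radius $r$ centered on it.
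\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a monotonicity formula for stationary points of the planar Mumford-Shah functional
\begin{align}
\label{MS}
E_{MS}[u,K]:=\int_{\Omega}|\nabla u|^2\,dx+\HH(K).
\end{align}
Here $\Omega\subset\mathbb{R}^2$ is open, $u\in\SBV_{loc}(\Omega)$, and $K$ is a rectifiable set containing the jump set $J_u$. The functional comes from image segmentation \cite{MumfordShah}; see \cite{AFP,DGCL} for the existence theory. It is also the antiplane model of brittle fracture \cite{FrancfortMarigo}, in which equilibria need not minimize the energy. Such critical points are discussed in \cite[Section~1.6]{DLFBook} and, in connection with phase-field models, in \cite{BMR}.

On a disk $B_r(x_0)\subset\Omega$, consider the scale-invariant quantities
\begin{align*}
D:=\frac1r\int_{B_r(x_0)}|\nabla u|^2\,dx,\qquad
L:=\frac1r\HH(K\cap B_r(x_0)),
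\end{align*}
the energy density $E:=D+L$, and the David-L\'eger entropy $F:=D+\frac12L$. For minimizers, Fischer \cite{Fischer} proved that
\begin{align}
\label{FischerFormula}
r\mapsto\min\big\{F(r,x_0),\tfrac32\big\}\quad\text{is nondecreasing},
\end{align}
and he deduced that $E\geq2$ around every singular point. The value $2$ is attained by the flat interface, for which $(D,L)=(0,2)$, and by the crack-tip
\begin{align}
\label{CrackTip}
u(re^{i\theta})=\sqrt{2r/\pi}\,\cos\tfrac\theta2,\qquad 0<\theta<2\pi,
\end{align}
for which $(D,L)=(1,1)$. Both of his proofs compare $u$ with competitors. For \eqref{FischerFormula} this cannot be avoided, since the statement is false for stationary points (Remark~\ref{RemarkSharp}).

Our first result is that a different explicit entropy $\Theta\leq E$ satisfies
\begin{align*}
\frac{d}{dr}\min\{\Theta(r,x_0),2\}\geq0
\end{align*}
for every stationary point and every center. The threshold $2$ is optimal, and it is the entropy of both the flat interface and the crack-tip. As a consequence, every stationary point obeys
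\begin{align}
\label{IntroBounds}
E\geq2\qquad\text{and}\qquad L\geq\min\{1,1/D\}
\end{align}
around each singular point. We also determine all cases of equality in the first bound. To our knowledge, this rigidity statement and the second bound are new even for minimizers. For minimizers we obtain in addition two monotonicity statements above the level $\frac32$ and an explicit lower bound for $L$ alone.

Earlier monotonicity formulas are due to Bonnet \cite{Bonnet}, for $D$ and connected $K$, and to David and L\'eger \cite{DavidLeger}, for $F$ under conditions on $K\cap\partial B_r(x_0)$; see also \cite[Section~2.6]{DLFBook}. Bucur and Luckhaus \cite{BucurLuckhaus} treated the energy density of minimizers in any dimension, truncated at a small constant. Before \cite{Fischer}, the best density bound in the plane was $E\geq1$, by De~Lellis and Focardi \cite{DLFDensity}. We adopt from \cite{DavidLeger,Fischer} the scheme of arguing according to the number of points of $K$ on a circle, and from \cite{Fischer} the use of translations to bound the Dirichlet energy on a circle from below. Without competitors, the difficult circles are those that miss $K$. We control them by a third quantity besides $D$ and $L$, the trace-free part of the mean stress.

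For minimizers, the Mumford-Shah conjecture has recently been proved by Deangelis \cite{Deangelis}; see also \cite{OpenAI}. These results do not apply to stationary points. Our proofs use no regularity theory, except that one statement on minimizers quotes \eqref{FischerFormula}.

\medskip
{\bf Notation.}
We identify $\mathbb{R}^2$ with $\mathbb{C}$. Juxtaposition is the complex product, and $a\cdot b=\Re(a\bar b)$. The approximate gradient of $u$ is $\nabla u$, and
\[
q:=(\partial_1u+i\partial_2u)^2,\qquad\text{so that } |q|=|\nabla u|^2.
\]
We set $\nu:=(x-x_0)/|x-x_0|$, $\partial_\nu u:=\nu\cdot\nabla u$ and $\partial_\tau u:=(i\nu)\cdot\nabla u$. The approximate unit tangent $t$ of $K$ is oriented so that $t\cdot\nu\geq0$. Radii always lie in $(0,\dist(x_0,\partial\Omega))$, and a prime denotes the pointwise derivative in $r$.

\section{Main Results}

Let $u\in\SBV_{loc}(\Omega)$ with $\nabla u\in L^2_{loc}$. Let $K\subset\Omega$ be a countably $\HH$-rectifiable Borel set of locally finite length with $\HH(J_u\setminus K)=0$. We call $(u,K)$ \emph{stationary} if
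\begin{align}
\label{Inner}
\int_\Omega\big(|\nabla u|^2\Id-2\nabla u\otimes\nabla u\big):\nabla\eta\,dx+\int_K t\otimes t:\nabla\eta\,d\HH&=0,\\
\label{Outer}
\int_\Omega\beta(u)\nabla u\cdot\nabla\psi+\psi\,\beta'(u)|\nabla u|^2\,dx&=0
\end{align}
for all $\eta\in C^1_c(\Omega;\mathbb{R}^2)$, all $\psi\in C^1_c(\Omega)$, and all $\beta\in C^1(\mathbb{R})$ with $\beta$ and $\beta'$ bounded. These equations come from deformations of the domain and from the variations $u+\varepsilon\psi\beta(u)$. Every minimizer is stationary with $K=J_u$.

The \emph{singular set} $\Sigma$ is the support in $\Omega$ of the restriction of $\HH$ to $K$. Outside $\Sigma$, the function $u$ is harmonic by \eqref{Outer}.

We define the \emph{stress anisotropy} by
\begin{align*}
M(r,x_0):=\frac1r\bigg[\int_{K\cap B_r(x_0)}t^2\,d\HH-2\int_{B_r(x_0)}q\,dx\bigg]\in\mathbb{C}.
\end{align*}
It represents the trace-free part of the tensor in \eqref{Inner}, integrated over the disk. Our entropy is
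\begin{align}
\label{Theta}
\Theta:=\min\big\{E^*,\max\{G,H\}\big\},
\end{align}
where
\begin{align*}
E^*:=\begin{cases}D+L&\text{if }D\leq L,\\ 2\sqrt{DL}&\text{if }D\geq L,\end{cases}
\qquad G:=\frac{4E+|M|}{5},\qquad H:=\frac{37D+32L}{34}.
\end{align*}
Note that $\frac{16}{17}E^*\leq\Theta\leq E^*\leq E$.

\begin{theorem}[Monotonicity formula]
\label{TheoremMonotonicity}
Let $(u,K)$ be stationary and let $x_0\in\Omega$. Then
\begin{align*}
r\frac{d}{dr}\Theta(r,x_0)\geq-2\big(\Theta(r,x_0)-2\big)_+
\end{align*}
in the sense of distributions. The functions $\min\{\Theta,2\}$ and $r^2(\Theta-2)_+$ are nondecreasing in $r$, and so is $\min\{F,1\}$.
\end{theorem}

\begin{theorem}[Sharp density lower bound and rigidity]
\label{TheoremDensity}
Let $(u,K)$ be stationary and let $x_0\in\Sigma$. Then $\Theta(r,x_0)\geq2$ for all $0<r<\dist(x_0,\partial\Omega)$. In particular, \eqref{IntroBounds} holds for all these radii.

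If $E(R,x_0)=2$ for one radius $R$, then, up to null sets, one of the following holds in $B_R(x_0)$:
\begin{itemize}
\item[i)] $K$ is a diameter and $u$ is constant on both half-disks.
\item[ii)] $K$ is a radius and $u$ is the crack-tip \eqref{CrackTip}, up to a rigid motion, a sign, and an additive constant.
\end{itemize}
\end{theorem}

For minimizers we can go beyond the truncation in \eqref{FischerFormula}.

\begin{theorem}[Minimizers]
\label{TheoremMinimizers}
Let $u$ minimize \eqref{MS} with $K=J_u$ under compactly supported perturbations, and let $x_0\in\Omega$.
\begin{itemize}
\item[i)] The function $\min\{F,\frac32\}+(F-3)_+$ is nondecreasing in $r$. In particular, $F(R,x_0)\geq\frac12F(r,x_0)$ whenever $r<R$.
\item[ii)] The product $LF$ is nondecreasing on every interval on which $L\leq1$.
\item[iii)] If $x_0\in\Sigma$, then $L(r,x_0)\geq2\pi-\sqrt{4\pi^2-3}>0.243$ for all $r$.
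\end{itemize}
\end{theorem}

By \cite[Remark~3]{Fischer}, a plateau starting at $\frac32$ is necessary in i). By the crack-tip, the constant in iii) cannot exceed $1$. We do not claim that the constants $3$ and $0.243$ are optimal. We also do not know whether $\min\{E,2\}$ is monotone for stationary points when $x_0\notin\Sigma$. The following examples show in which respects Theorems~\ref{TheoremMonotonicity} and~\ref{TheoremDensity} cannot be improved.

\begin{remark}
\label{RemarkSharp}
Consider the two pairs
\begin{align*}
u_1&=\pi^{-1/2}\Im\arcsin z,& K_1&=\mathbb{R}\setminus(-1,1),&\bar q_1&=\frac{1}{\pi(z^2-1)},\\
u_2&=\pi^{-1/2}\Im\sqrt{z^2-1},& K_2&=[-1,1],&\bar q_2&=\frac{z^2}{\pi(1-z^2)}.
\end{align*}
Each $u_j$ is harmonic off $K_j$ with zero Neumann data, so \eqref{Outer} holds. Since $\bar q_j$ is meromorphic with simple poles at $\pm1$, the left-hand side of \eqref{Inner} reduces to point forces at $\pm1$. These vanish because the principal parts are those of a crack-tip. Hence both pairs are stationary.

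Take $x_0=1$. For the first pair, $(D,L)\to(1,1)$ as $r\to0$. As $r\to\infty$,
\[
rD=2\log r+O(1),\qquad rL=2r-2,\qquad |M|=2+O(1/r),
\]
the last by \eqref{MStatic} below. Thus $\Theta\to2$ and $F\to1$ strictly from above. So neither threshold in Theorem~\ref{TheoremMonotonicity} can be raised, and \eqref{FischerFormula} fails.

The crack-tip \eqref{CrackTip}, seen from $x_0=1$, moves in the opposite direction, from $(0,2)$ to $(1,1)$. A continuous function of $(D,L)$ that is monotone for all stationary points therefore takes the same value at the interface and at the crack-tip.

For the second pair, $L\to0$ and $DL\to2$ as $r\to\infty$. So Theorem~\ref{TheoremMinimizers}~iii) needs minimality, and the rate $1/D$ in \eqref{IntroBounds} is the correct one.
\end{remark}

\begin{remark}
The analogue of the bound $E\geq2$ fails for stationary points in $\mathbb{R}^3$. Write $\rho+ix_3=\cosh(\xi+i\vartheta)$, where $\rho=|(x_1,x_2)|$, $\xi\in\mathbb{R}$ and $0<\vartheta\leq\frac\pi2$. The function $u=\pi^{-1/2}\arctan\sinh\xi$ is odd in $x_3$ and harmonic off $K=\{x_3=0,\ \rho\geq1\}$, with zero Neumann data. Near the edge of $K$, its leading term is the crack-tip in the variable $w=\rho-1+ix_3$. Hence $(u,K)$ is stationary. We have
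\[
|\nabla u|^2=\frac{4}{\pi|w||w+2|(|w|+|w+2|)^2}=\frac{1-|w|-\frac32\Re w+O(|w|^2)}{2\pi|w|}.
\]
A ball of radius $r$ centered on the edge meets the circle with coordinate $w$ in an arc of length $2\sqrt{\rho(r^2-|w|^2)}\,(1+O(r^2))$. Up to $O(r^4)$, the ball therefore contains the Dirichlet energy $\frac\pi2r^2-\frac23r^3$ and the area $\frac\pi2r^2+\frac13r^3$. For small $r$, the sum is less than the energy $\pi r^2$ of a flat interface.
\end{remark}

\section{Identities and lower bounds on circles}

From now on $(u,K)$ is stationary, and we take $x_0=0$ whenever the center is fixed. We use the coarea formula on $K$ \cite[Theorem~2.93]{AFP}. For a.\,e.\ $r$, it shows that $K\cap\partial B_r$ consists of finitely many points $x_1,\dots,x_N$, at which $c_j:=\nu_j\cdot t_j>0$. Here $\nu_j:=\nu(x_j)$ and $t_j:=t(x_j)$. By slicing in polar coordinates \cite[Section~3.11]{AFP}, for a.\,e.\ $r$ the restriction of $u$ to $\partial B_r\setminus K$ is of class $H^1$ with derivative $\partial_\tau u$. In particular, it is bounded. We abbreviate
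\begin{gather*}
I_\tau:=\int_{\partial B_r}|\partial_\tau u|^2\,d\HH,\qquad I_\nu:=\int_{\partial B_r}|\partial_\nu u|^2\,d\HH,\qquad I:=I_\tau+I_\nu,\\
C:=\sum_jc_j,\qquad S:=\sum_j\frac1{c_j}\geq N.
\end{gather*}
The set $K_0:=\{x\in K:t\cdot\nu=0\}$ meets only a null set of circles. It therefore contributes only to the singular parts of the derivatives of $rL$ and $rM$, and for a.\,e.\ $r$
\begin{align}
\label{Derivatives}
(rD)'=I,\qquad(rL)'=S,\qquad(rM)'=\sum_j\frac{t_j^2}{c_j}-2\int_{\partial B_r}q\,d\HH.
\end{align}

\begin{proposition}
For a.\,e.\ $r$ and every $a\in\mathbb{R}$ we have
\begin{align}
\label{Force}
\Big|\sum_jt_j\Big|&\leq I,\\
\label{DLMS}
L&=I_\tau-I_\nu+C,\\
\label{MStatic}
M&=\sum_j\nu_jt_j-\int_{\partial B_r}q\,d\HH,\\
\label{MODE}
rM'&=M-\sum_j\frac{\nu_j^2}{c_j},\\
\label{Green}
rD&=\int_{\partial B_r}(u-a)\,\partial_\nu u\,d\HH.
\end{align}
\end{proposition}

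Estimate \eqref{Force} is Fischer's \cite[Proposition~4]{Fischer}, and \eqref{DLMS} is the identity of David--L\'eger \cite{DavidLeger} and Maddalena--Solimini \cite{MaddalenaSolimini}. The general identity \eqref{Boundary} below appears in \cite[Section~3]{DFG}. Equation \eqref{MODE} contains no Dirichlet term. It can be viewed as a local form of L\'eger's integral formula for $q$ \cite{Leger}.

\begin{proof}
The matrix $2\nabla u\otimes\nabla u-|\nabla u|^2\Id$ acts on $\mathbb{C}$ by $w\mapsto q\bar w$. Fix a polynomial vector field $X$ and insert $\eta=\zeta(|x|)X$ into \eqref{Inner}, where $\zeta$ is an arbitrary cutoff that is constant near $0$. By Fubini's theorem and the coarea formula, for a.\,e.\ $r$
\begin{multline}
\label{Boundary}
\int_{B_r}\big(|\nabla u|^2\Id-2\nabla u\otimes\nabla u\big):\nabla X\,dx+\int_{K\cap B_r}t\otimes t:\nabla X\,d\HH\\
=\sum_jX(x_j)\cdot t_j-\int_{\partial B_r}X\cdot(q\bar\nu)\,d\HH.
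\end{multline}
Constant fields give $\sum_jt_j=\int_{\partial B_r}q\bar\nu\,d\HH$, and hence \eqref{Force}. The field $X=z$ gives \eqref{DLMS}, since $\Re(q\bar\nu^2)=|\partial_\nu u|^2-|\partial_\tau u|^2$.

For $X=\omega\bar z$ with $\omega\in\{1,i\}$, the left-hand side of \eqref{Boundary} equals $r\Re(\bar\omega M)$. The right-hand side equals $r\Re\big(\bar\omega(\sum_j\nu_jt_j-\int_{\partial B_r}q\,d\HH)\big)$. This proves \eqref{MStatic}. Eliminating $\int_{\partial B_r}q$ from \eqref{Derivatives} and \eqref{MStatic}, we find
\[
(rM)'=2M+\sum_j\frac{t_j^2-2c_j\nu_jt_j}{c_j}.
\]
Since $2c_j=t_j\bar\nu_j+\bar t_j\nu_j$, each numerator equals $-\nu_j^2$. This is \eqref{MODE}.

Finally, \eqref{Outer} with $\psi=\zeta(|x|)$ gives $\int_{B_r}\beta'(u)|\nabla u|^2\,dx=\int_{\partial B_r}\beta(u)\partial_\nu u\,d\HH$ for a.\,e.\ $r$. We take $\beta=1$, and then $\beta(s)=k\arctan(s/k)$ with $k\to\infty$. As $u$ is bounded on $\partial B_r$, this yields \eqref{Green}.
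\end{proof}

\begin{lemma}
\label{LemmaCircles}
For a.\,e.\ $r$ the following holds.
\begin{itemize}
\item[i)] If $N=0$, then $I\geq|M|$ and $I^2\geq4D^2+L^2$.
\item[ii)] If $N=1$, then $I\geq1$ and $I\geq2\sqrt{I_\tau I_\nu}\geq D$.
\item[iii)] If $N=2$ and $\sigma:=S-2$, then
\[
L\geq2-I-\sigma\qquad\text{and}\qquad|M|\geq2-I-4I^2-\tfrac43\sigma.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Following Bonnet \cite{Bonnet}, we let $a$ in \eqref{Green} be the mean of $u$ on $\partial B_r$. Wirtinger's inequality bounds $\int_{\partial B_r}(u-a)^2\,d\HH$ by $r^2I_\tau$ if $N=0$, and by $4r^2I_\tau$ if $N=1$. The Cauchy-Schwarz inequality then gives $D^2\leq I_\tau I_\nu$ and $D^2\leq4I_\tau I_\nu$, respectively. Together with \eqref{Force}, this proves ii). If $N=0$, then \eqref{DLMS} gives $I^2=L^2+4I_\tau I_\nu$, and \eqref{MStatic} gives $|M|\leq I$. This proves i).

Let $N=2$. From $1-c_j\leq1/c_j-1$ we get $2-C\leq\sigma$, so the bound on $L$ follows from \eqref{DLMS}. Write $t_j=\nu_je^{i\alpha_j}$ with $|\alpha_j|<\frac\pi2$, write $t_2=-t_1e^{i\gamma}$, and put $\alpha:=\frac12(\alpha_1-\alpha_2)$. By \eqref{Force}, we have $|1-e^{i\gamma}|\leq I$. Since $C=2\cos\alpha\cos\frac{\alpha_1+\alpha_2}2\leq2\cos\alpha$, we also have $|1-e^{i\alpha}|^2\leq2-C\leq\sigma$. Using $\nu_jt_j=t_j^2e^{-i\alpha_j}$, we obtain
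\begin{align*}
|\nu_1t_1+\nu_2t_2|=2|\cos(\gamma+\alpha)|&\geq2-|1-e^{i(\gamma+\alpha)}|^2\\
&\geq2-(I+\sqrt\sigma)^2\geq2-4I^2-\tfrac43\sigma.
\end{align*}
The bound on $|M|$ now follows from \eqref{MStatic}.
\end{proof}

We record one more fact. If a disk is replaced by any disk containing it, then $rD$ and $rL$ do not decrease, and $rM$ changes by at most twice the increment of $rE$. The function $E^*$ is one-homogeneous and nondecreasing in $D$ and $L$. Consequently,
\begin{align}
\label{Inclusion}
rE^*,\ rG,\ rH\ \text{ and }\ r\Theta\ \text{ are nondecreasing under inclusion of disks.}
\end{align}

\section{Proof of the sharp density lower bound}

In this section we take Theorem~\ref{TheoremMonotonicity} and Lemma~\ref{LemmaEstimates} for granted. Both are proved in Section~\ref{SectionMonotonicity}.

\begin{proof}[Proof of Theorem~\ref{TheoremDensity}]
\emph{Step 1: The lower bound.} At $\HH$-a.\,e.\ $x\in K$ we have, as $r\to0$,
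\begin{align}
\label{Typical}
L(r,x)\to2,\qquad D(r,x)\to0,\qquad M(r,x)\to2t(x)^2.
\end{align}
This follows from the rectifiability of $K$, the integrability of $|\nabla u|^2$, and Lebesgue's differentiation theorem; see \cite[Theorems~2.56 and~2.63]{AFP}. At such a point $\Theta(r,x)\to2$. By Theorem~\ref{TheoremMonotonicity}, $\Theta(r,x)\geq2$ for all $r$.

These points are dense in $\Sigma$. If $x$ is one of them and $|x-x_0|<r$, then \eqref{Inclusion} gives $r\Theta(r,x_0)\geq2(r-|x-x_0|)$. Letting $x\to x_0$, we find $E\geq E^*\geq\Theta\geq2$. If $L<1$, this forces $D>L$ and $DL\geq1$. Hence \eqref{IntroBounds} holds.

\emph{Step 2: If $E(R)=2$, then $E=2$ on $(0,R]$.} We have $\Theta(R)=2$. Since $r^2(\Theta-2)$ is nonnegative and nondecreasing, $\Theta=2$ on $(0,R]$. The strict inequality in Lemma~\ref{LemmaEstimates} gives $E^*=2$ a.\,e.\ in $(0,R]$, and then everywhere by \eqref{Inclusion}.

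Thus $L=2-D$ where $D\leq1$, and $L=1/D$ where $D\geq1$. It follows that $L$ is locally absolutely continuous. Hence $\HH(K_0\cap B_R)=0$, and $M$ is locally absolutely continuous as well. Differentiating $rE^*=2r$ gives
\[
I/\mu+\mu S=2,\qquad\mu:=\max\{1,\sqrt{D/L}\}.
\]
Where $L<1$ we have $\mu>1$. By Lemma~\ref{LemmaCircles}~ii), this forces $N=0$, and so $rL'=-L<0$. Once $L$ is below $1$, it therefore stays below $1$. But $E(R)=E^*(R)=2$ implies $L(R)\geq1$. Hence $L\geq1$ and $E=2$ on $(0,R]$, and $I+S=2$ a.\,e.

\emph{Step 3: Almost every circle in $B_R$ meets $K$.} Since $\max\{G,H\}\geq2=E$, at each radius we have $|M|\geq2$ or $3D\geq2L$. If $N=0$, then $I=2$, and Lemma~\ref{LemmaCircles}~i) gives $|M|=2$ or $L=\frac65$. The derivative of an absolutely continuous function vanishes a.\,e.\ on each level set. However, $r|M|'=|M|$ and $rL'=-L$ a.\,e.\ on $\{N=0\}$. So $\{N=0\}$ is a null set.

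\emph{Step 4: Conclusion.} For a.\,e.\ $r<R$ we are left with two possibilities:
\begin{itemize}
\item $N=2$, $I=0$ and $t_j=\nu_j$. Then \eqref{Force}, \eqref{DLMS} and \eqref{MStatic} give $\nu_2=-\nu_1$, $(D,L)=(0,2)$ and $M=2\nu_1^2$.
\item $N=1$, $I=1$ and $t_1=\nu_1$. Then \eqref{MStatic} and \eqref{MODE} give $|M|\leq2$ and $r|M|'\geq|M|-1$.
\end{itemize}
Let $r_0\in[0,R]$ be maximal with $\nabla u=0$ a.\,e.\ in $B_{r_0}$. The first possibility occurs for a.\,e.\ $r<r_0$, and the second for a.\,e.\ $r>r_0$. If $0<r_0<R$, then $|M(r_0)|=2$, which is incompatible with the two inequalities for $|M|$ on $(r_0,R)$.

If $r_0=R$, then $M'=0$ by \eqref{MODE}. So $\nu_1^2$ is constant, and we are in case i).

If $r_0=0$, then $D=L=1$ and $I_\tau=I_\nu=\frac12$. Equality thus holds in the Wirtinger and Cauchy-Schwarz inequalities used for Lemma~\ref{LemmaCircles}~ii). With $\nu_1=e^{i\theta_1}$ and $\theta_1<\theta<\theta_1+2\pi$, this means
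\[
u-a=\pm\sqrt{2r/\pi}\,\cos\tfrac{\theta-\theta_1}2,\qquad\partial_\nu u=\frac{u-a}{2r},\qquad\text{and so}\quad q=\frac{\nu_1\nu}{2\pi r}
\]
on $\partial B_r$. Now \eqref{Boundary} with $X=z^2$ and $X=iz^2$ yields
\[
2\int_0^rs\,\nu_1(s)\,ds=2\int_{K\cap B_r}z\,d\HH=r^2\nu_1(r).
\]
Hence $\nu_1$ is constant and $K\cap B_R$ is a radius. On the slit disk, $u$ is harmonic and has the same $q$ as a rotated crack-tip. We are in case ii).
\end{proof}

\section{Proof of the monotonicity formula}
\label{SectionMonotonicity}

We first compute the derivative on each branch of \eqref{Theta}. The condition that a branch is active also provides information on $M$.

\begin{lemma}
\label{LemmaBranches}
For a.\,e.\ $r$ with $\Theta(r)>0$, one of the following holds.
\begin{itemize}
\item[(A)] $\Theta=E^*$ and $(r\Theta)'=I/\mu+\mu S$, where $\mu:=\max\{1,\sqrt{D/L}\}$. Moreover, $|M|\geq E$ or $3D\geq2L$.
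\item[(B)] $\Theta=G<E^*$ and $5(r\Theta)'\geq4I+3S+2|M|$. Moreover, $\frac34\Theta<|M|<\Theta$.
\item[(C)] $\Theta=H<E^*$ and $34(r\Theta)'=37I+32S$. Moreover, $49\Theta\geq37|M|+20L$.
\end{itemize}
\end{lemma}

\begin{proof}
We assign $r$ to (A) if $\Theta=E^*$. Otherwise we assign it to (B) if $G>H$, and to (C) if $H\geq G$. Two monotone functions have the same derivative a.\,e.\ on the set where they agree. The formulas for $(r\Theta)'$ therefore follow from \eqref{Derivatives} and from the bound $(r|M|)'\geq2|M|-S$, which is a consequence of \eqref{MODE}.

In case (A), suppose that $3D<2L$. Then $H<E=E^*$. Hence $G\geq E$, which means $|M|\geq E$.

In case (B), we have $G<E\leq\frac{17}{16}H<\frac{17}{16}G$. We insert this into $|M|=5G-4E$.

In case (C), the inequality $H\geq G$ reads $49D+24L\geq34|M|$. Therefore
\[
34\cdot49\,H=37(49D+24L)+680L\geq34\,(37|M|+20L).\qedhere
\]
\end{proof}

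\begin{lemma}
\label{LemmaEstimates}
For a.\,e.\ $r$ we have
\begin{align}
\label{MainEstimate}
(r\Theta)'\geq\min\{\Theta,4-\Theta\}.
\end{align}
The inequality is strict for a.\,e.\ $r$ with $\Theta=2<E^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{TheoremMonotonicity}]
By \eqref{Inclusion}, the distributional derivatives of $\Theta$, $\min\{\Theta,2\}$ and $\max\{\Theta,2\}$ have nonnegative singular parts. It is thus enough to consider pointwise derivatives, and \eqref{MainEstimate} says precisely that $r\Theta'\geq-2(\Theta-2)_+$.

The same reduction applies to $F$, since $rF$ is nondecreasing. By Lemma~\ref{LemmaCircles}, the derivative $(rF)'=I+\frac12S$ is at least $F$ if $N=0$, and at least $1$ if $N\geq1$.
\end{proof}

It remains to prove Lemma~\ref{LemmaEstimates}. Where $\Theta=0$, it follows from \eqref{Inclusion}. Elsewhere we use Lemma~\ref{LemmaBranches}. The claim of strictness concerns only (B) and (C).

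\subsection{Circles that miss $K$}

Let $N=0$, so that $S=0$ and Lemma~\ref{LemmaCircles}~i) applies.

In case (A) with $D\geq L$, we have $(r\Theta)'\geq2D/\mu=\Theta$. In case (A) with $D<L$, we need $I\geq E$. This is clear if $|M|\geq E$. If $3D\geq2L$, it follows from
\[
I^2-E^2\geq4D^2+L^2-(D+L)^2=D(3D-2L)\geq0.
\]

For the other two cases, note that the Cauchy-Schwarz inequality gives
\[
D+\lambda L\leq\sqrt{\tfrac14+\lambda^2}\;I\qquad\text{for all }\lambda>0.
\]
In case (B), we take $\lambda=1$ and obtain $I\geq\frac2{\sqrt5}E\geq\frac2{\sqrt5}\Theta$. Hence
\[
5(r\Theta)'\geq\Big(\frac8{\sqrt5}+\frac32\Big)\Theta>5\Theta.
\]
In case (C), we take $\lambda=\frac{32}{37}$, for which $\frac14+\lambda^2=\frac{5465}{5476}<1$. Hence
\[
34(r\Theta)'=37I>37D+32L=34\Theta.
\]

\subsection{Circles with one point or at least three points of $K$}

Here either $I\geq1$ and $S\geq1$, or $S\geq3$. In case (A), we get $(r\Theta)'\geq\min\{1/\mu+\mu,3\mu\}\geq2$. In case (C), we get $34(r\Theta)'\geq69$, so that $(r\Theta)'>2$. In case (B), we have $4I+3S\geq7$, and therefore
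\begin{align}
\label{EstimateB}
5(r\Theta)'>7+\tfrac32\Theta\geq5\min\{\Theta,2\}.
\end{align}

\subsection{Circles with two points of $K$}

Write $S=2+\sigma$ with $\sigma\geq0$. In case (A), we have $(r\Theta)'\geq2\mu\geq2$.

In case (B) with $I\geq\frac14$, we again have $4I+3S\geq7$, and \eqref{EstimateB} holds. If $I<\frac14$, then Lemma~\ref{LemmaCircles}~iii) gives
\[
5(r\Theta)'\geq10+2I(1-4I)+\tfrac13\sigma\geq10.
\]
Equality requires $I=\sigma=0$, and hence $|M|\geq2$. Since $|M|<\Theta$, this is impossible when $\Theta=2$.

In case (C), we have $34(r\Theta)'=64+37I+32\sigma$. If $37I+32\sigma>4$, then $(r\Theta)'>2$. Otherwise $I+\sigma\leq\frac18$, and Lemma~\ref{LemmaCircles}~iii) gives
\[
L\geq\tfrac{15}8,\qquad|M|\geq2-\tfrac32(I+\sigma)\geq\tfrac{29}{16}.
\]
Then $49\Theta\geq37|M|+20L\geq\frac{1673}{16}$, so that $\Theta>\frac{17}8$. Consequently,
\[
(r\Theta)'\geq\tfrac{32}{17}>\tfrac{15}8>4-\Theta.
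\]
This completes the proof of Lemma~\ref{LemmaEstimates}.\qed

\section{Proof of the results for minimizers}

We use two standard extension estimates, both obtained by Fourier expansion; see \cite[Sections~4 and~5.5]{Fischer}.
\begin{itemize}
\item A function $g\in H^1(\partial B_r)$ has an extension to $B_r$ with Dirichlet energy at most $r\int|\partial_\tau g|^2\,d\HH$.
\item An $H^1$ function $g$ on an arc of opening angle $\theta<2\pi$ has an extension to the corresponding sector with Dirichlet energy at most $\frac\theta\pi r\int|\partial_\tau g|^2\,d\HH$.
\end{itemize}
Since $rF$ and $r^2LF$ are nondecreasing, it again suffices to estimate pointwise derivatives.

\begin{proof}[Proof of Theorem~\ref{TheoremMinimizers}~i)]
In view of \eqref{FischerFormula}, we have to show that $F'\geq0$ a.\,e.\ on $\{F>3\}$. By \eqref{Derivatives} and \eqref{DLMS},
\begin{align}
\label{FDerivative}
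2rF'=2I+S-2F=3I_\tau+I_\nu+S+C-2E.
\end{align}
Suppose first that $N=0$, or that all arcs of $\partial B_r\setminus K$ have opening angle at most $\frac32\pi$. We argue as David and L\'eger \cite{DavidLeger}. Joining the points $x_j$ to the center and extending gives a competitor, and so $E\leq N+\frac32I_\tau$. Since $S+C\geq2N$, we get $F'\geq0$.

Otherwise, all $x_j$ lie on a closed arc of angle $\varphi\in[0,\frac\pi2)$ whose endpoints belong to $K$. We claim that
\begin{align}
\label{Competitor}
E\leq\Lambda+I_\tau\qquad\text{with }\Lambda:=\tfrac32+\tfrac N{\sqrt2}.
\end{align}
On the two halves of this arc, replace the boundary values by the constants that continue $u$ from the complementary arc. The new data have at most one jump. Cut the disk along the diameter through the midpoint of the arc and extend to both half-disks. The resulting competitor may also jump along the arc, and so
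\[
E\leq2+\varphi+I_\tau.
\]
This proves \eqref{Competitor} if $N=1$, where $\varphi=0$. It also covers $N\geq3$, and $N=2$ with $\varphi\leq0.9$.

If $N=2$ and $\varphi>0.9$, the long arc has angle less than $\frac{12}7\pi$. Joining $x_1$ and $x_2$ to the center gives $E\leq2+\frac{12}7I_\tau$. Adding a third radius that bisects the long arc gives $E\leq3+\frac67I_\tau$. Averaging with weights $\frac16$ and $\frac56$ yields $E\leq\frac{17}6+I_\tau$. This proves \eqref{Competitor} in the remaining case.

From \eqref{Competitor} and \eqref{DLMS} we get $2F=2E-L\leq2\Lambda+I-C$. We use this to eliminate $I$ from \eqref{FDerivative}. Since $2c_j+1/c_j\geq2\sqrt2$, we find
\[
2rF'\geq2F-4\Lambda+2C+S\geq2F-4\Lambda+2\sqrt2N=2(F-3).
\]
The last assertion of i) holds because the monotone quantity lies between $\frac12F$ and~$F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMinimizers}~ii) and iii)]
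By \eqref{Derivatives},
\[
r(LF)'=L(I-D)+(D+L)(S-L).
\]
Let $L\leq1$. If $N\geq2$, the right-hand side is at least $-LD+D+L\geq0$. If $N=1$, both terms are nonnegative by Lemma~\ref{LemmaCircles}~ii). If $N=0$, minimality and \eqref{DLMS} give $D+L\leq I_\tau=L+I_\nu$. Hence $I=L+2I_\nu\geq L+2D$, and the right-hand side is again nonnegative. This proves ii).

By the approximation used for Theorem~\ref{TheoremDensity}, it suffices to prove iii) at centers satisfying \eqref{Typical}. We may assume $L(R)<1$. Put $r_0:=\sup\{r<R:L(r)\geq1\}$. Since $L$ is left-continuous, we have $0<r_0<R$ and $L(r_0)\geq1$. Thus $r_0/r\leq L(r)<1$ on $(r_0,R]$. By ii) and Theorem~\ref{TheoremDensity}, for all $r$ in this interval
\[
2L(R)F(R)\geq L(r)\big(2E(r)-L(r)\big)\geq3r_0/r.
\]
Letting $r\searrow r_0$ gives $L(R)\big(2E(R)-L(R)\big)\geq3$. Comparison with a function that is constant in $B_R$ shows $E(R)\leq2\pi$. Hence $L(R)\big(4\pi-L(R)\big)\geq3$, which proves iii).
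\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\newblock {\em Functions of Bounded Variation and Free Discontinuity Problems}.
\newblock Oxford University Press, 2000.

\bibitem{BMR}
J.-F. Babadjian, V.~Millot, and R.~Rodiac.
\newblock On the convergence of critical points of the Ambrosio-Tortorelli functional.
\newblock arXiv:2210.03533.

\bibitem{Bonnet}
A.~Bonnet.
\newblock On the regularity of edges in image segmentation.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 13:485--528, 1996.

\bibitem{BucurLuckhaus}
D.~Bucur and S.~Luckhaus.
\newblock Monotonicity formula and regularity for general free discontinuity problems.
\newblock {\em Arch. Ration. Mech. Anal.}, 211:489--511, 2014.

\bibitem{DavidLeger}
G.~David and J.-C. L\'eger.
\newblock Monotonicity and separation for the Mumford-Shah problem.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 19:631--682, 2002.

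\bibitem{Deangelis}
F.~Deangelis.
\newblock Solution of the Mumford-Shah conjecture.
\newblock arXiv:2609.26732, 2026.

\bibitem{DGCL}
E.~De~Giorgi, M.~Carriero, and A.~Leaci.
\newblock Existence theorem for a minimum problem with free discontinuity set.
\newblock {\em Arch. Ration. Mech. Anal.}, 108:195--218, 1989.

\bibitem{DLFDensity}
C.~De~Lellis and M.~Focardi.
\newblock Density lower bound estimates for local minimizers of the 2d Mumford-Shah energy.
\newblock {\em Manuscripta Math.}, 142:215--232, 2013.

\bibitem{DLFBook}
C.~De~Lellis and M.~Focardi.
\newblock {\em The Regularity Theory for the Mumford-Shah Functional on the Plane}.
\newblock EMS Monographs in Mathematics; arXiv:2308.14660.

\bibitem{DFG}
C.~De~Lellis, M.~Focardi, and S.~Ghinassi.
\newblock Endpoint regularity for 2d Mumford-Shah minimizers: On a theorem of Andersson and Mikayelyan.
\newblock arXiv:2010.04888.

\bibitem{Fischer}
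J.~Fischer.
\newblock A monotonicity formula for minimizers of the Mumford-Shah functional in 2d and a sharp lower bound on the energy density.
\newblock arXiv:2203.13177, 2022.

\bibitem{FrancfortMarigo}
G.~A. Francfort and J.-J. Marigo.
\newblock Revisiting brittle fracture as an energy minimization problem.
\newblock {\em J. Mech. Phys. Solids}, 46:1319--1342, 1998.

\bibitem{Leger}
J.-C. L\'eger.
\newblock Flatness and finiteness in the Mumford-Shah problem.
\newblock {\em J. Math. Pures Appl.}, 78:431--459, 1999.

\bibitem{MaddalenaSolimini}
F.~Maddalena and S.~Solimini.
\newblock Blow-up techniques and regularity near the boundary for free discontinuity problems.
\newblock {\em Adv. Nonlinear Stud.}, 1(2), 2001.

\bibitem{MumfordShah}
D.~Mumford and J.~Shah.
\newblock Optimal approximations by piecewise smooth functions and associated variational problems.
\newblock {\em Comm. Pure Appl. Math.}, 42:577--685, 1989.

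\bibitem{OpenAI}
OpenAI.
\newblock Interior regularity of planar Mumford-Shah minimizers.
\newblock Preprint, github.com/openai/math, 2026.

\end{thebibliography}

\end{document}
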